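\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[No definable Stein spaces]
{There are no definable Stein spaces of dimension two or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32C35, 32E10, 03C64}
\keywords{Cartan's Theorem B, o-minimal structures, definable coherent
sheaves, Cousin problem}

\begin{document}
\begin{abstract}
Let $X$ be a complex analytic space which is definable in an o-minimal
structure over the real field. We prove that Cartan's Theorem B fails for
definable coherent sheaves on $X$ whenever $\dim X\geq2$, whatever the
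space and the structure may be. In particular, definable manifolds of
dimension at least two have no acyclic coverings. On a convex domain, the
first cohomology group of the structure sheaf is already infinite
dimensional, and Theorem A fails as well. Finally, we show that in
$\rr_{\mathrm{an},\exp}$ Theorem B holds only for finite spaces.
\end{abstract}

\maketitle
\section{Introduction}

The cohomology theory of complex spaces rests on Cartan's Theorems A and
B. Every complex space is covered by Stein open sets, coherent sheaves are
acyclic on these sets, and the finiteness and direct image theorems are
proved by working with such coverings. Building on the work of Peterzil
and Starchenko \cite{PS}, Bakker, Brunebarbe and Tsimerman developed a
theory of complex spaces and coherent sheaves which are definable in an
o-minimal structure, and used it to prove a conjecture of Griffiths on
period maps \cite{BBT1}. Oka's coherence theorem holds in that theory, but
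little is known about cohomology.

The basic question is whether there are definable Stein spaces, that is,
definable spaces on which Theorem B holds. Bakker, Brunebarbe and
Tsimerman remark in \cite[\S1.1]{BBT2} that there do not seem to be
acyclic coverings in general, and they have to construct the Stein
factorization without cohomology. Esnault and Kerz have shown that there
is no definable version of Grauert's direct image theorem \cite{EK}. On
the other hand, Dembner has obtained a positive answer in dimension one
\cite[Theorem~A]{De}. He works in the structures containing
$\rr_{\mathrm{an}}$ which he calls branching, and proves Theorems A and B
for the noncompact definable open subsets of an irreducible compact curve
whose normalization has no punctures. The punctured disc has nontrivial
cohomology in every structure; see the introduction of \cite{De}.

These results leave the question open in higher dimensions, even for the
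ball and the bidisc. A closed curve in one of these domains has no
punctures, by the removable singularity theorem and the maximum principle,
so the one-dimensional obstruction does not apply. We answer the question
for all spaces of dimension at least two and for all structures.

We fix an o-minimal expansion of the real field, and \emph{definable}
always means definable with parameters. Definable complex analytic spaces
are those of \cite[\S2]{BBT1}. They are Hausdorff, have a finite atlas,
and may be singular or nonreduced. Sheaves and their cohomology are taken
on the definable site, whose coverings are the finite coverings by
definable open sets. We need three facts from \cite[\S2]{BBT1}. The
structure sheaf $\oo=\oo_X$ is coherent. Subsheaves of finite type of
coherent sheaves, and kernels of morphisms between coherent sheaves, are
coherent. A section $\zeta\in\oo(X)$ is the same as a morphism $X\to\cc$,
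so that it can be composed with definable holomorphic functions. We use
freely the basic theorems on o-minimality in \cite{vdD}: $C^1$ cell
decomposition, definable choice, dimension theory, and the uniform bound
for the number of connected components in a definable family.

\begin{theorem}[\textbf{Main}]\label{main}
Let $X$ be a definable complex analytic space of dimension $n\geq2$.
\begin{enumerate}
\item[(a)] There is a definable coherent sheaf $\mathcal F$ on $X$ with
$H^1(X,\mathcal F)\neq0$.
\item[(b)] Suppose that some $q\in\oo(X)^n$ has an image with nonempty
interior in $\cc^n$. Then $H^k(X,\oo)$ is infinite dimensional for some
$k$ with $1\leq k\leq n-1$.
\end{enumerate}
\end{theorem}

The hypothesis in (b) holds for every locally closed subspace of $\cc^N$.
Thus no chart of a definable manifold of dimension at least two is
acyclic, even for the structure sheaf alone, and shrinking the chart does
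not help. We prove Theorem~\ref{main} in Section~\ref{section:main}. The
idea is that Theorem B would produce a function which has holomorphic
inverses on larger and larger discs. The precise notion is the following.

\begin{definition}\label{conical}
Given $0<\epsilon<1$, consider the sets
\begin{eqnarray*}
\Sigma_\epsilon&:=&\{s\in\cc:\re s>1/\epsilon,\ |\im s|<\epsilon\re s\},\\
\Theta_\epsilon&:=&\{(s,w)\in\Sigma_\epsilon\times\cc:|w|<\epsilon|s|\}.
\end{eqnarray*}
A \textbf{conical section} of $\zeta\in\oo(X)$ is a definable holomorphic
map $\Psi:\Theta_\epsilon\to X$, for some $\epsilon$, such that
$\zeta(\Psi(s,w))=w$.
\end{definition}

For example, on the model $\{\re z_1>0,\ |z_2|<1\}$ of the bidisc, the
function $\zeta=z_1z_2$ has the conical section $\Psi(s,w)=(s,w/s)$.

A conical section allows us to transfer unsolvable Cousin problems from
the plane to $X$. Put
$$U_\pm:=\{w\in\cc:\pm\im w>-1\},\qquad T:=U_+\cap U_-=\{|\im w|<1\},$$
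and let $r(w):=\sqrt{w^2+4}$ be the principal root. If $f$ is definable
and holomorphic on the strip $T$, then $f(\zeta)$ is a cocycle for the
covering of $X$ by $\zeta^{-1}(U_+)$ and $\zeta^{-1}(U_-)$. We denote its
class by $[f]\in H^1(X,\oo)$. By the Mayer--Vietoris sequence, $[f]=0$ if
and only if
\begin{equation}\label{split}
f(\zeta)=u_+-u_-\quad\hbox{for some}\quad
u_\pm\in\oo\big(\zeta^{-1}(U_\pm)\big).
\end{equation}

\begin{theorem}[\textbf{Cousin Problem}]\label{cousin}
Suppose that $\zeta\in\oo(X)$ has a conical section. Let $f(w):=e^w$ if
the complex exponential is definable on $T$, and $f(w):=1/r(w)$ otherwise.
Then $[Pf]\neq0$ for every nonzero polynomial $P$. In particular,
$H^1(X,\oo)$ is infinite dimensional.
\end{theorem}

Theorem~\ref{cousin} is proved in Section~\ref{section:growth}. Any
solution of (\ref{split}) grows polynomially along the conical section.
This rules out $e^w$. It also lets us recover the Cauchy transform of $1/r$
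as a definable limit, and that transform contains a logarithm. For the
usual model domains we can say more.

\begin{theorem}[\textbf{Convex Domains}]\label{convex}
Let $\Omega\subset\cc^n$, $n\geq2$, be a definable domain which is convex,
or which is bounded and has Lipschitz boundary. Then $H^1(\Omega,\oo)$ is
infinite dimensional. Moreover, there is a definable line bundle on
$\Omega$ which is holomorphically trivial, and whose only global definable
section is zero.
\end{theorem}

Hence Theorem A and the Oka principle for line bundles fail on the ball
and on the polydisc. The proof is given in Section~\ref{section:convex}.

Several of our tools are classical. Bounding the variation of an argument
by counting real zeros is a familiar device from the work of Khovanskii,
Varchenko and Petrov on Abelian integrals. Lemma~\ref{growth} is a
definable form of Cartwright's growth theorem for multivalent functions
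\cite{Ca}; see also the doubling inequalities of Roytwarf and Yomdin
\cite{RY}. The use of the Koszul complex at a boundary point, and of a
polynomial which annihilates finite dimensional cohomology, follows the
approach to Steinness in Laufer's papers \cite{La1,La2}. The line bundle in
Theorem~\ref{convex} behaves asymptotically like the local systems with
nonunitary monodromy on $\cc^*$ which are considered in \cite{BBT1,BM}.

Lastly, we observe in Section~\ref{section:curves} that the restriction
$n\geq2$ can be removed in the structure $\rr_{\mathrm{an},\exp}$, which is
the one used in Hodge theory.

\section{Proof of Main Theorem}\label{section:main}

We assume Theorem~\ref{cousin} in this section. Its proof uses nothing
from here except the following lemma. By a definable family of holomorphic
functions $F_a:D_a\to\cc$ we mean that the sets $D_a\subset\cc$ are open
and connected, and that $(a,z)\mapsto F_a(z)$ is a definable map.

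\begin{lemma}[\textbf{Bounded Argument}]\label{argument}
For every definable family of holomorphic functions there is a constant
$K$ such that the following statements hold for all $a$.
\begin{enumerate}
\item[(i)] Either $F_a\equiv0$, or $F_a$ has at most $K$ zeros.
\item[(ii)] On a segment in $D_a$ without zeros of $F_a$, any two values
of a continuous argument of $F_a$ differ by at most $K$.
\item[(iii)] If the disc $\{|z'-z|<\delta\}$ lies in $D_a$ and contains no
zero of $F_a$, then $|F_a'(z)/F_a(z)|\leq2K/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero sets form a definable family, and they are discrete unless
$F_a\equiv0$. This gives (i). The sets
$\{t\in[0,1]:F_a(z+t(z'-z))\in(0,\infty)\}$ also form a definable family,
with parameters $(a,z,z')$, so they have boundedly many components. A
continuous argument is constant on each component, so it takes boundedly
many values in $2\pi\mathbb Z$. This gives (ii). In (iii), the imaginary
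part of $\log(F_a/F_a(z))$ is bounded by $K$ on the disc, and we apply the
gradient estimate for bounded harmonic functions.
\end{proof}

A \textbf{cone at} $p\in\cc^n$ is a set $\{p+tv:0<t<\epsilon,\ v\in V\}$,
where $V$ is a nonempty definable open subset of the unit sphere. A
\textbf{cone at infinity} is a set $\{v/t:0<t<\epsilon,\ v\in V\}$. We
shall use the following principle several times:
\begin{itemize}
\item[$(*)$] \emph{If finitely many definable sets cover a cone, then one
of them contains a cone with the same vertex.}
\end{itemize}

Indeed, work in the coordinates $(t,v)\in(0,\epsilon)\times V$, and let $E$
be the union of the boundaries of the given sets in this product. Then $E$
has real dimension at most $2n-1$, so its frontier $\overline E\setminus E$
has dimension at most $2n-2$. Since $\dim V=2n-1$, some point $(0,v)$ lies
outside $\overline E$. Hence a connected open box $(0,\epsilon')\times V'$
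misses $E$, and such a box is contained in one of the given sets.

\begin{lemma}\label{vertex}
Let $\dim X=n\geq1$, and let $q\in\oo(X)^n$ be such that $W:=q(X)$ has
nonempty interior. Let $A\subset\cc^n$ be a definable set of real dimension
at most $2n-2$.
\begin{enumerate}
\item[(i)] The set $W$ contains a cone at infinity, or a cone at a point
$p\notin W\cup A$.
\item[(ii)] Every cone contained in $W$ contains a cone with the same
vertex over which $q$ has a definable holomorphic section $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\cc^n\setminus W$ has empty interior, then $W$ contains a cone at
infinity by $(*)$. So assume that the interiors $W_0$ of $W$ and $W_1$ of
$\cc^n\setminus W$ are both nonempty. Let $B$ be the image under $q$ of the
set of points $x$ such that $\dim_xX<n$ or $x$ is not isolated in its
fibre. A fibre with a nonisolated point has real dimension at least two,
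so $B$ is a definable set of real dimension at most $2n-2$. If
$p\in W\setminus B$, then $q$ induces a finite map from a germ of dimension
$n$ onto the germ $(\cc^n,p)$, and so $p\in W_0$.

Choose a closed definable set $E\supset A\cup B$, of real dimension at most
$2n-2$, outside which $\partial W$ is a $C^1$ hypersurface. The set
$\cc^n\setminus E$ is connected, it is covered by $\overline{W_0}$ and
$\overline{W_1}$, and it meets both. It therefore contains a point
$p\in\overline{W_0}\cap\overline{W_1}$. Near $p$, one side of the
hypersurface $\partial W$ lies in $W_0$ and the other lies in $W_1$. So $W$
contains a cone at $p$. Since $p\notin W_0$ and $p\notin B$, we have
$p\notin W$.

(ii) Take a definable section $\sigma$ of $q$ over the cone. By cell
decomposition and $(*)$, we may shrink the cone so that $\sigma$ takes its
values in one chart and is of class $C^1$. Then $\sigma$ is an embedding of
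a real $2n$-dimensional manifold. For a dense set of points $z$, the point
$\sigma(z)$ is thus a regular point of $X_{\mathrm{red}}$ of dimension $n$.
At such a point $d\sigma$ is the inverse of the complex linear map $dq$. By
continuity $d\sigma$ is complex linear everywhere.
\end{proof}

The next lemma is the place where we need a second dimension.

\begin{lemma}\label{existence}
Let $\dim X=n\geq2$, $q\in\oo(X)^n$ and $W:=q(X)$. Assume one of the
following conditions.
\begin{enumerate}
\item[(i)] $W$ contains a cone at infinity.
\item[(ii)] $W$ contains a cone at a point $p$, and there are
$g_1,\dots,g_m\in\oo(X)$ and $c>0$ such that
$\|q-p\|\cdot\max_j|g_j|\geq c$ on $X$.
\end{enumerate}
Then some $\zeta\in\oo(X)$ has a family of conical sections $\Psi_v$ such
that the images of the maps $q\circ\Psi_v$ cover a nonempty open subset of
$\cc^n$.
\end{lemma}

\begin{proof}
Choose a smaller cone with a section $\sigma$ as in Lemma~\ref{vertex}(ii).
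In case (ii) we translate $p$ to the origin, and use $(*)$ to shrink the
cone further so that one function $G:=g_j\circ\sigma$ satisfies
$|G(z)|\geq c/\|z\|$ on it. After a unitary change of coordinates, the cone
contains the direction $(1,0,\dots,0)$. Below, $\epsilon$ is small and
$v\in\cc^{n-2}$ satisfies $\|v\|<\epsilon$.

In case (i), take $\zeta:=q_2$ and $\Psi_v(s,w):=\sigma(s,w,sv)$.

In case (ii), take $\zeta:=q_2\,g_j^2$. The functions
$$G_{s,v}(y):=G(1/s,\,y,\,v/s),\qquad s\in\Sigma_\epsilon,\quad
|y|<\epsilon/|s|,$$
form a definable family without zeros, and $|G_{s,v}(0)|\geq c|s|/2$. By
Lemma~\ref{argument}(iii) there is a constant $0<\eta<\epsilon/2$,
independent of $s$ and $v$, such that
$$\Big|\frac{G_{s,v}(y)^2}{G_{s,v}(0)^2}-1\Big|\leq\frac12
\qquad\hbox{for}\quad|y|\leq\eta/|s|.$$
We compare $y\,G_{s,v}(y)^2-w$ with $y\,G_{s,v}(0)^2$ on the circle
$|y|=\eta/|s|$. By Rouch\'e's theorem, the equation $y\,G_{s,v}(y)^2=w$ has
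exactly one root $y=y(s,w,v)$ inside this circle, counted with
multiplicity, whenever $|w|<\eta c^2|s|/8$. This root is a definable
holomorphic function of $(s,w,v)$. After decreasing $\epsilon$, we obtain
the conical sections
$$\Psi_v(s,w):=\sigma\big(1/s,\,y(s,w,v),\,v/s\big).$$

In both cases $(s,w,v)\mapsto q(\Psi_v(s,w))$ is an injective holomorphic
map from an open subset of $\cc^n$ to $\cc^n$, so its image is open.
\end{proof}

We now prove part (a) of Theorem~\ref{main}. Assume that $H^1(X,\mathcal F)$
vanishes for every definable coherent sheaf $\mathcal F$. Let $x$ be a
regular point of $X_{\mathrm{red}}$ of dimension $n$. Its ideal sheaf
$\mathfrak m$ is of finite type, so $\mathfrak m^2$ is coherent and
$\oo(X)\to H^0(X,\oo/\mathfrak m^2)$ is surjective. Hence there is a
$q\in\oo(X)^n$ which gives local coordinates on $X_{\mathrm{red}}$ at $x$,
and $W=q(X)$ has nonempty interior.

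Apply Lemma~\ref{vertex}(i) with $A=\emptyset$. If $W$ contains a cone at
infinity, then condition (i) of Lemma~\ref{existence} holds. Otherwise $W$
contains a cone at a point $p\notin W$. The sets $\{q_j\neq p_j\}$ form a
finite definable covering of $X$, so that we have an exact sequence
\begin{equation}\label{koszul}
0\longrightarrow\mathcal Z_1\longrightarrow\oo^n
\stackrel{q-p}{\longrightarrow}\oo\longrightarrow0.
\end{equation}
The kernel $\mathcal Z_1$ is coherent, and so $H^1(X,\mathcal Z_1)=0$. We
obtain functions $g_j\in\oo(X)$ with
\begin{equation}\label{bezout}
\sum_{j=1}^n(q_j-p_j)\,g_j=1.
\end{equation}
This is condition (ii) of Lemma~\ref{existence}, with $c=1/n$. In either
case there is a function with a conical section, and Theorem~\ref{cousin}
contradicts the vanishing of $H^1(X,\oo)$.

For part (b), assume that $H^k(X,\oo)$ is finite dimensional for all
$1\leq k\leq n-1$. Multiplication by $q_1$ acts on these spaces, so there
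is a nonzero polynomial $Q$ such that $Q(q_1)$ annihilates all of them.
Apply Lemma~\ref{vertex}(i) with $A=\{z:Q(z_1)=0\}$. As before, it suffices
to solve (\ref{bezout}) when $p\notin W$ and $Q(p_1)\neq0$.

The Koszul complex of $q-p$ is exact, because on each set $\{q_j\neq p_j\}$
one of its entries is a unit. It splits into (\ref{koszul}) and the
sequences
$$0\longrightarrow\mathcal Z_{k+1}\longrightarrow
\textstyle\bigwedge^{k+1}\oo^n\longrightarrow\mathcal Z_k\longrightarrow0,
\qquad1\leq k\leq n-1,$$
where $\mathcal Z_n=0$. Descending induction on $k$ shows that
$Q(q_1)^{n-k}$ annihilates $H^k(X,\mathcal Z_k)$. By (\ref{koszul}), the
function $Q(q_1)^{n-1}$ belongs to the ideal of $\oo(X)$ generated by the
$q_j-p_j$. Modulo this ideal it equals the nonzero constant $Q(p_1)^{n-1}$,
so (\ref{bezout}) can be solved. Lemma~\ref{existence} and
Theorem~\ref{cousin} now show that $H^1(X,\oo)$ is infinite dimensional.
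This contradiction completes the proof of Theorem~\ref{main}.

\section{Growth Estimates}\label{section:growth}

This section contains the proof of Theorem~\ref{cousin}. The structure is
not assumed to be polynomially bounded, so the polynomial estimates must
come from holomorphy. Given a definable family of holomorphic functions
$F_a$ on convex domains $D_a\neq\cc$, put
$$\delta_a(z):=\dist(z,\partial D_a),\qquad
m_a(z):=\max\{|F_a(z')|:|z'-z|\leq\delta_a(z)/4\}.$$

\begin{lemma}[\textbf{Polynomial Growth}]\label{growth}
For every $A\geq1$ there is a constant $N$, independent of $a$, such that
$$R^{-N}\,m_a(z)\leq m_a(z')\leq R^N\,m_a(z)$$
whenever $R\geq2$ and the points $z,z'\in D_a$ satisfy
$|z-z'|\leq A\,\delta_a(z)$ and $\delta_a(z')\geq\delta_a(z)/R$.
\end{lemma}

\begin{proof}
We omit the index $a$, and assume $F\not\equiv0$. We first show that
\begin{equation}\label{doubling}
\max\{|F(z')|:|z'-z|\leq\delta(z)/2\}\leq C\,m(z),
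\end{equation}
where $C$ depends only on the constant $K$ of Lemma~\ref{argument}. Rescale
so that $z=0$ and $\delta(z)=1$. There are at most $K$ zeros. Hence, for
some $\eta=\eta(K)\in(0,1/4)$, we can choose two circles centred at the
origin, with radii in $[1/8,1/4]$ and $[1/2,3/4]$, and a radial segment
joining them, which all stay at distance at least $\eta$ from the zeros.
Indeed, each zero excludes a set of radii and a set of directions of
measure $O(\eta)$. On this connected set we have $|F'/F|\leq2K/\eta$ by
Lemma~\ref{argument}(iii). Thus $|F|$ on the outer circle is at most a
constant times $|F|$ on the inner one, and the maximum principle gives
(\ref{doubling}).

If $|z'-z|\leq\delta(z)/8$, then the disc which defines $m(z')$ is contained
in the disc in (\ref{doubling}), and so $m(z')\leq C\,m(z)$. Any segment in
$D$ can be traversed, in either direction, in at most $1+9\ell$ such steps,
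where $\ell$ is the integral of $1/\delta$ along it. The function $\delta$
is concave because $D$ is convex. For the segment from $z$ to $z'$ in the
statement we therefore have
$$\ell\leq A\int_0^1\frac{dt}{1-t+t/R}=\frac{A\log R}{1-1/R}\leq2A\log R,$$
and the lemma follows.
\end{proof}

Let $\Psi:\Theta_\epsilon\to X$ be a conical section of $\zeta$, and let $h$
be a definable holomorphic function on $T$ with $[h]=0$. We pull a solution
of (\ref{split}) back by $\Psi$. This gives definable holomorphic functions
$u_\pm(s,w)$ on $\Theta_\epsilon\cap\{w\in U_\pm\}$ with
\begin{equation}\label{jump}
u_+(s,w)-u_-(s,w)=h(w)\qquad\hbox{for}\quad w\in T.
\end{equation}
We claim that there is an integer $N$ such that, for all large real $s$,
\begin{equation}\label{tempered}
|u_\pm(s,w)|\leq s^N\qquad\hbox{whenever}\quad
|w|\leq\epsilon s/2\quad\hbox{and}\quad\pm\im w\geq0.
\end{equation}

By symmetry it is enough to consider $u_+$. We first apply
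Lemma~\ref{growth} in the variable $s$, to the family $u_+(\cdot,w)$ on
$\Sigma_\epsilon$ with parameter $|w|\leq1/4$. The distance from a large
real $s$ to $\partial\Sigma_\epsilon$ is comparable to $s$. So we may take
$z=s$ and $z'=2/\epsilon$, with $A$ fixed and $R$ a constant multiple of
$s$. By compactness, the numbers $m_w(2/\epsilon)$ are bounded independently
of $w$. Hence, for some $N_1$ and all large real $s$,
\begin{equation}\label{centre}
|u_+(s,w)|\leq s^{N_1}\qquad\hbox{for}\quad|w|\leq1/4.
\end{equation}

Next we apply the lemma in the variable $w$, to the family $u_+(s,\cdot)$ on
the convex domains $D_s=\{|w|<\epsilon s\}\cap U_+$. The point
$z=i\epsilon s/2$ has $\delta_s(z)=\epsilon s/2$. Every $w$ with
$|w|\leq\epsilon s/2$ and $\im w\geq0$ satisfies $|w-z|\leq2\delta_s(z)$ and
$\delta_s(w)\geq1$, provided that $s$ is large. Comparing both $m_s(w)$ and
$m_s(0)$ with $m_s(z)$, with $A=2$ and $R=s$, we find that
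$m_s(w)\leq s^{N_2}m_s(0)$. Since $\delta_s(0)=1$, the last factor is
bounded by (\ref{centre}). This proves (\ref{tempered}).

By (\ref{jump}) and (\ref{tempered}), the function $h$ has polynomial growth
on the real axis. This is false for $h=Pe^w$ with $P\neq0$, so
Theorem~\ref{cousin} holds when the exponential is definable on $T$.

In the remaining case we need an explicit splitting of $1/r$. The map
$\tau\mapsto w=2\sinh\tau$ is a biholomorphism from the strip
$\{|\im\tau|<\pi/2\}$ onto $\Pi:=\cc\setminus\{iy:|y|\geq2\}$, and
$r(w)=2\cosh\tau$. Regard $\tau$ as an odd function of $w\in\Pi$, and define
\begin{equation}\label{cauchy}
v_\pm(w):=\frac1{r(w)}\Big(\pm\frac12+\frac{i\,\tau(w)}{\pi}\Big),
\qquad\hbox{so that}\quad v_+-v_-=\frac1r.
\end{equation}
In terms of $\xi=\tau-i\pi/2$ we have
$$w=2i\cosh\xi,\qquad v_+=\frac{\xi}{2\pi\sinh\xi}.$$
The last expression is even and holomorphic for $|\im\xi|<\pi$. Hence $v_+$
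extends holomorphically to $\cc\setminus\{iy:y\leq-2\}$, which contains
$U_+$. It is bounded for $\im w\geq0$, as this half-plane corresponds to
$|\im\xi|\leq\pi/2$. Since $v_-(w)=-v_+(-w)$, the function $v_-$ extends to
$U_-$ and is bounded for $\im w\leq0$.

Now suppose that $[P/r]=0$ with $P\neq0$, and let $u_\pm$ be as in
(\ref{jump}) for $h=P/r$. The two functions $u_\pm(s,\cdot)-Pv_\pm$ agree
where both are defined, and so they form one holomorphic function $H_s$ on
the disc $\{|w|<\epsilon s\}$. After increasing $N$, estimate
(\ref{tempered}) gives $|H_s(w)|\leq s^N$ for $|w|\leq\epsilon s/2$ and
large real $s$. Denote by $J$ the operator which takes the Taylor polynomial
of degree $N$ at $w=0$. For each fixed $w$, the Cauchy estimates show that
$H_s(w)-JH_s(w)=O(1/s)$. Consequently,
\begin{equation}\label{limit}
Pv_+-J(Pv_+)=\lim_{s\to+\infty}\big(u_+(s,\cdot)-Ju_+(s,\cdot)\big)
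\qquad\hbox{on}\quad U_+.
\end{equation}

Derivatives and pointwise limits of definable families are definable. So
the right-hand side of (\ref{limit}) is definable, and hence so is $v_+$ on
$U_+$. By (\ref{cauchy}), the odd function $\tau$ is definable on
$\Pi\cap U_+$, and therefore on $\Pi$. Its inverse is definable too, and the
identity $e^\tau=(w+r(w))/2$ shows that the exponential is definable on
$\{|\im\tau|<\pi/2\}$, which contains $T$. This contradicts the assumption
of the present case, and Theorem~\ref{cousin} is proved.

\section{Convex Domains}\label{section:convex}

We turn to Theorem~\ref{convex}, and apply Lemma~\ref{existence} to the
inclusion $q:\Omega\to\cc^n$. If $\Omega=\cc^n$, then condition (i) holds.
Otherwise there are a point $p\in\partial\Omega$ and a complex affine
function $l$ with $l(p)=0$ and $\re l>0$ on $\Omega$. In the convex case
any boundary point will do, and in the bounded case we take a point of
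$\overline\Omega$ of largest norm. By convexity or by the Lipschitz
condition, $\Omega$ contains a cone at $p$. Thus condition (ii) holds with
the single function $g_1=1/l$. We obtain a function $\zeta$ with conical
sections $\Psi_v$ whose images cover an open subset of $\Omega$, and
Theorem~\ref{cousin} shows that $H^1(\Omega,\oo)$ is infinite dimensional.

For $w\in T$ we have $|r(w)|^2=|w-2i|\,|w+2i|>|w|^2$. Hence the
semialgebraic function
$$\gamma(w):=2+w/r(w)$$
has positive real part on $T$. Let $\mathcal L$ be the definable line bundle
on $\Omega$ whose sections are the pairs of definable holomorphic functions
$a_\pm$ on $\zeta^{-1}(U_\pm)$ with $a_+=\gamma(\zeta)\,a_-$. The ordinary
Cousin problem for $\log\gamma$ is solvable on $\cc$, so $\mathcal L$ is
holomorphically trivial.

Suppose that $\mathcal L$ has a nonzero global definable section. By the
identity theorem, its pull-back $(a_+(s,w),a_-(s,w))$ by some $\Psi_v$ is not
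identically zero. The real numbers $s$ for which the pull-back vanishes
identically in $w$ form a definable set without interior, hence a finite
set. So, by Lemma~\ref{argument}(i), the functions $a_\pm(s,\cdot)$ have
boundedly many zeros for all large real $s$. The annulus
$\{2\leq|w|\leq\epsilon s/2\}$ therefore contains an annulus
$\{\rho_1\leq|w|\leq\rho_2\}$ free of these zeros, where
$\rho_2/\rho_1\to\infty$ as $s\to\infty$.

Choose branches $\log a_\pm(s,\cdot)=\alpha_\pm+i\beta_\pm$ on the upper and
the lower half of this annulus, respectively, and put
$$I(\rho):=\int_0^\pi\beta_+(\rho e^{i\theta})\,d\theta+
\int_\pi^{2\pi}\beta_-(\rho e^{i\theta})\,d\theta.$$
The Cauchy--Riemann equations give
$\rho\,\partial_\rho\beta_\pm=-\partial_\theta\alpha_\pm$, and
$\alpha_+-\alpha_-=\log\gamma$ on the real axis. Since
$\rho/r(\rho)\geq1/2$ for $\rho\geq2$, it follows that
$$\rho\,I'(\rho)=\log\gamma(\rho)-\log\gamma(-\rho)\geq\log(5/3).$$
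On the other hand, Lemma~\ref{argument}(ii) applies to each radial segment.
We conclude that
$$\log(5/3)\cdot\log(\rho_2/\rho_1)\leq I(\rho_2)-I(\rho_1)\leq2\pi K,$$
with $K$ independent of $s$. This is impossible for large $s$, and the proof
of Theorem~\ref{convex} is finished.

The first assertion of the theorem can also be stated for the
$\dbar$-equation. Fix $m\geq2$, and let $\chi$ be a semialgebraic $C^m$
function on $\rr$ which equals $1$ on $(-\infty,-1/2]$ and $0$ on
$[1/2,\infty)$. With $f$ as in Theorem~\ref{cousin}, the form
$\lambda:=f(\zeta)\,\dbar\chi(\im\zeta)$, extended by zero, is definable,
$\dbar$-closed and of class $C^{m-1}$ on $\Omega$. The equation
$\dbar u=\lambda$ has no definable $C^1$ solution, for otherwise
$u_+=\chi f-u$ and $u_-=(\chi-1)f-u$ would solve (\ref{split}).

\section{Curves}\label{section:curves}

In view of Dembner's theorem, a statement in dimension one has to depend on
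the structure. The easier half of our argument gives the following one.

\begin{theorem}\label{curves}
Assume that the complex exponential is definable on $T$, as it is in
$\rr_{\mathrm{an},\exp}$. Then $H^1(X,\mathcal F)$ vanishes for all
definable coherent sheaves $\mathcal F$ if and only if the underlying set of
$X$ is finite.
\end{theorem}

\begin{proof}
A finite space is discrete, so all its sheaves are acyclic. By
Theorem~\ref{main}, it remains to exclude $\dim X=1$. If all the groups
vanish, then the argument with $\mathfrak m^2$ in
Section~\ref{section:main} gives a $q\in\oo(X)$ whose image has nonempty
interior. By Lemma~\ref{vertex}, the function $q$ has a definable
holomorphic section over a cone at infinity, or over a cone at a point
$p\notin q(X)$. Take $\zeta=e^{i\theta}q$ in the first case and
$\zeta=e^{i\theta}/(q-p)$ in the second. For a suitable $\theta$, the
function $\zeta\in\oo(X)$ has a definable holomorphic section over some
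$\Sigma_\epsilon$.

Since $[e^w]=0$, we get definable holomorphic functions $u_\pm$ on the convex
domains $\Sigma_\epsilon\cap U_\pm$ with $u_+-u_-=e^w$. For large real $x$,
the distance from $z=x\pm i\epsilon x/2$ to the boundary of
$\Sigma_\epsilon\cap U_\pm$ is comparable to $x$. We apply
Lemma~\ref{growth} at $z$, once with $z'=x$ and once with $z'=2/\epsilon$.
This gives $|u_\pm(x)|\leq x^N$ for some $N$, and hence $e^x\leq2x^N$ for
all large $x$, which is absurd.
\end{proof}

We have not decided whether Theorem A fails on every definable space of
dimension at least two, nor whether $k=1$ can always be taken in
Theorem~\ref{main}(b) when $n\geq3$.

\begin{thebibliography}{BBT2}

\bibitem[BBT1]{BBT1} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman,
\emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math.
\textbf{232} (2023), 163--228.

\bibitem[BBT2]{BBT2} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman,
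\emph{The linear Shafarevich conjecture for quasiprojective varieties and
algebraicity of Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[BM]{BM} B.~Bakker and S.~Mullane, \emph{Definable structures on
flat bundles}, arXiv:2201.02144.

\bibitem[Ca]{Ca} M.~L.~Cartwright, \emph{Some inequalities in the theory of
functions}, Math. Ann. \textbf{111} (1935), 98--118.

\bibitem[De]{De} S.~Dembner, \emph{Complex curves in o-minimal geometry},
arXiv:2607.08052.

\bibitem[vdD]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal
structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University
Press, 1998.

\bibitem[EK]{EK} H.~Esnault and M.~Kerz, \emph{There is no definable
Grauert direct image theorem}, arXiv:2601.18711.

\bibitem[La1]{La1} H.~B.~Laufer, \emph{On sheaf cohomology and envelopes of
holomorphy}, Ann. of Math. (2) \textbf{84} (1966), 102--118.

\bibitem[La2]{La2} H.~B.~Laufer, \emph{On the infinite dimensionality of
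the Dolbeault cohomology groups}, Proc. Amer. Math. Soc. \textbf{52}
(1975), 293--296.

\bibitem[PS]{PS} Y.~Peterzil and S.~Starchenko, \emph{Complex analytic
geometry and analytic-geometric categories}, J. Reine Angew. Math.
\textbf{626} (2009), 39--74.

\bibitem[RY]{RY} N.~Roytwarf and Y.~Yomdin, \emph{Bernstein classes}, Ann.
Inst. Fourier (Grenoble) \textbf{47} (1997), 825--858.

\end{thebibliography}

\end{document}
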